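\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\al}{\alpha}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the generalized Hopf lemma]{A short proof of the
generalized Hopf lemma for integro-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Klimsiak and Komorowski proved that if the resolvent of a L\'evy type
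operator $A$ in a domain $D$ is minorized by a kernel $\psi(x)\nu(dy)$,
then the non-constant weak subsolutions of $-Au+cu=0$ with a non-negative
supremum stay below that supremum by at least a positive multiple of $\psi$.
We give an elementary proof of this theorem in its full generality. The
stochastic calculus of the original argument is replaced by one telescoping
integral, and the constant is given by a formula. We also show that
irreducibility alone yields a bound of this type, and that the exit time
from $D$ need not be assumed finite.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $D\subset\R^d$ be a domain and let $m$ be a $\sigma$-finite Borel
measure. We are concerned with subsolutions of the equation
\begin{equation}
\label{eq}
(-A+c)u(x)=0,\quad x\in D,
\end{equation}
in which $A$ acts on $f\in C_b^2(\R^d)$ by
\begin{equation}
\label{A}
\begin{split}
Af(x)&=\frac12{\rm Tr}\big({\bf Q}(x)\nabla^2f(x)\big)+b(x)\cdot\nabla f(x)\\
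&\quad+\int_{\R^d}\Big(f(x+y)-f(x)-\frac{y\cdot\nabla f(x)}{1+|y|^2}\Big)N(x,dy).
\end{split}
\end{equation}
The hypotheses on the coefficients are those of Klimsiak and Komorowski
\cite{KK}:
\begin{itemize}
\item[A1)] ${\bf Q}$ and $b$ are bounded and Borel, and each matrix
${\bf Q}(x)$ is symmetric and non-negative definite;
\item[A2)] $N$ is a kernel from $\R^d$ to $\R^d\setminus\{0\}$ with
\[
N_*:=\sup_{x\in\R^d}\int_{\R^d}(1\wedge|y|^2)\,N(x,dy)<+\infty;
\]
\item[A3)] $c:D\to[0,+\infty)$ is Borel and $\bar c_D:=\sup_Dc<+\infty$.
\end{itemize}
We suppose also that the martingale problem for $A$ has a strong Markov
solution, which leaves $D$ in finite time, see A4) and ET) in Section
\ref{sec2}. The points that matter for equation \eqref{eq} form the
{\em extended closure} of $D$,
\begin{equation}
\label{DS}
D_S:={\rm cl}\,D\cup\bigcup_{z\in D}\big(z+{\rm supp}\,N(z,\cdot)\big),
\end{equation}
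and we write $\bar u_{D_S}:=\sup_{D_S}u$. The key hypothesis involves the
resolvent $(R^D_\al)_{\al\ge0}$ of $A$ in $D$.

\medskip
\begin{center}
\begin{minipage}{0.88\textwidth}
{\bf Minorization condition $M(\al,\psi,\nu)$:} the number $\al\ge0$, the
Borel function $\psi:D\to[0,+\infty)$ and the $\sigma$-finite Borel measure
$\nu$ on $D$ satisfy
\begin{equation}
\label{M}
R^D_\al f(x)\ge\psi(x)\int_Df\,d\nu,\quad x\in D,
\end{equation}
for every bounded Borel function $f\ge0$ on $D$.
\end{minipage}
\end{center}
\medskip

The main result of \cite{KK} is the {\em generalized Hopf lemma},
\cite[Theorem 3.2]{KK} (throughout, we refer to the arXiv version of that
paper). Suppose that $M(\bar c_D,\psi,\nu)$ holds with $\psi$ strictly
positive. The theorem says that a weak subsolution $u$ with
$\bar u_{D_S}\ge0$ satisfies
\begin{equation}
\label{hopf}
\bar u_{D_S}-u(x)\ge a\psi(x),\quad x\in D,
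\end{equation}
for some $a>0$ in each of two cases: when $\nu$ has full support and $u$ is
continuous and non-constant in $D$, and when $m\ll\nu$ and $u$ is not
$m$-a.e.\ constant in $D$. Our purpose is to give a short proof of this
result, see Theorem \ref{main}.

The proof in \cite[Section 3]{KK} is a search for an excessive function
that lies below $w:=\bar u_{D_S}-u$ and is not $\nu$-null. The subsolution
is regularized and evaluated along the killed process. The resulting
semimartingale is split into additive functionals by the Doob--Meyer theorem
of \cite{CJPS}. If the increasing part is trivial, a second functional is
built from It\^o's formula and a dual predictable projection, and is shown
by contradiction to be non-trivial. Condition \eqref{M} is then applied to
the Yosida approximations of the excessive function so obtained.

We show that this construction can be omitted. Let $(P^D_t)$ be the
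semigroup of the process killed on leaving $D$, and let $\al\ge\bar c_D$.
It is enough to apply \eqref{M} once, to the function
\begin{equation}
\label{idea}
f:=w-e^{-\al T}P^D_Tw,\qquad\text{which satisfies}\qquad
f\ge0,\quad R^D_\al f\le Tw.
\end{equation}
For large $T$ this function is not $\nu$-null, and \eqref{hopf} follows.
Beyond basic measure theory, the proof uses only the simple Markov property
and optional stopping at a bounded time. No result of \cite{KK} is assumed.

As regards earlier work, the ingredients of the proof are known, and our
contribution is the observation that they suffice. Lemma \ref{exit} and
Step 1 below correspond to the preliminary facts in
\cite[Section 3.1]{KK}. The lemma is deduced there from the Ikeda--Watanabe
formula \cite{IW}, whereas we use the standard test function argument. The
telescoping identity behind \eqref{idea} comes from the classical
approximation of excessive functions by potentials, see \cite{Hunt} and
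\cite[Section II.2]{BG}. In that approximation $T$ tends to $0$, which is
why the function has to be excessive. With a single large $T$ no regularity
at $t=0$ is required. The use of potentials, and of ET) at large times, is
already present in the concluding step of the original proof,
\cite[Section 3.2]{KK}. Short proofs of quantitative bounds are given in
\cite[Section 7]{KK}, but for equation \eqref{eq} these bounds are void if
$c\equiv0$ or $\bar u_{D_S}=0$. We know of no proof of the general theorem
other than the original one. For Hopf lemmas for particular classes of
non-local operators, with explicit boundary rates, see e.g.\
\cite{BL,BM,GS,Gr,GR,KK2}.

The paper is arranged as follows. Section \ref{sec2} contains the
definitions, and Section \ref{sec3} the theorem with its complete proof.
The rest is complementary. The introduction of \cite{KK} also states a
version of the theorem with an arbitrary $\al\ge0$ and an unspecified
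positive function on the right of \eqref{hopf}. We prove it in Section
\ref{sec4}, assuming only irreducibility. Appendix \ref{app} shows that ET)
can be dropped.

\section{Preliminaries}
\label{sec2}

\subsection{Basic notation}

We write $B_b(E)$ for the bounded Borel functions on $E$, $B_b^+(E)$ for the
non-negative ones, and $\|\cdot\|_\infty$ for the supremum norm.
Inequalities between functions on $D$ are meant to hold at every point. The
canonical process on the space of c\`adl\`ag paths $[0,+\infty)\to\R^d$ is
denoted by $(X_t)_{t\ge0}$, and the shifts by $(\theta_t)_{t\ge0}$.

\subsection{The martingale problem}

We fix a family of laws as in the following hypothesis and write $\E_x$ for
the corresponding expectations.
\begin{itemize}
\item[A4)] There is a strong Markov family $(P_x)_{x\in\R^d}$ of laws on the
path space such that $P_x(X_0=x)=1$ and
\begin{equation}
\label{mart}
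f(X_t)-f(X_0)-\int_0^tAf(X_s)\,ds,\quad t\ge0,
\end{equation}
is a $P_x$-martingale for all $x\in\R^d$ and $f\in C_b^2(\R^d)$.
\end{itemize}

\subsection{Exit time, semigroup and resolvent}

Let $\tau_D:=\inf\{t>0:X_t\notin D\}$. The last standing hypothesis of
\cite{KK} is
\begin{itemize}
\item[ET)] $P_x(\tau_D<+\infty)=1$ for every $x\in D$.
\end{itemize}
For $x\in D$ and $t,\al\ge0$ put
\[
P^D_tf(x):=\E_x\big[f(X_t),\,t<\tau_D\big],\qquad
R^D_\al f(x):=\int_0^\infty e^{-\al t}P^D_tf(x)\,dt,
\]
where $f\in B_b(D)$ in the first formula and $f\in B_b^+(D)$ in the second.
Since $\tau_D=t+\tau_D\circ\theta_t$ on $\{t<\tau_D\}$, the Markov property
gives $P^D_tP^D_s=P^D_{t+s}$. Our measurability conventions are those of
\cite{KK}, see also Section \ref{meas}.

\subsection{Weak subsolutions}

For $t\le\tau_D$ let $e_c(t):=\exp\{-\int_0^tc(X_s)\,ds\}$.

\begin{definition}[see \cite{BL0,KK}]
A {\em weak subsolution} of \eqref{eq} is a function $u\in B_b(\R^d)$ such
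that
\begin{equation}
\label{sub}
u(x)\le\E_x\big[e_c(t\wedge\tau_D)\,u(X_{t\wedge\tau_D})\big],
\quad x\in D,\ t\ge0.
\end{equation}
The weak subsolutions with $\bar u_{D_S}\ge0$ form the class
$\mathcal U_c^+$.
\end{definition}

\section{The main result: the Hopf lemma}
\label{sec3}

From now on A1)--A4) are in force. The case $\al=\bar c_D$ of the following
statement is \cite[Theorem 3.2]{KK}.

\begin{theorem}[The Hopf lemma]
\label{main}
Assume ET), and let $M(\al,\psi,\nu)$ hold with $\al\ge\bar c_D$ and $\psi$
strictly positive. Let $u\in\mathcal U^+_c$ and suppose that either
\begin{enumerate}
\item[1)] ${\rm supp}\,\nu=D$ and $u$ is continuous and non-constant in $D$,
or
\item[2)] $m\ll\nu$ and $u$ is not $m$-a.e.\ constant in $D$.
\end{enumerate}
Then there is $a>0$ such that
\[
\bar u_{D_S}-u(x)\ge a\psi(x),\quad x\in D.
\]
\end{theorem}

We first check that the stopped process does not see the values of $u$
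outside $D_S$. This is vacuous when $D_S=\R^d$, as it is for the fractional
Laplacian.

\subsection{The stopped process stays in the extended closure}

\begin{lemma}
\label{exit}
If $B$ is a Borel set disjoint from $D_S$, then
$P_x(X_{t\wedge\tau_D}\in B)=0$ for all $x\in D$ and $t\ge0$.
\end{lemma}

\begin{proof}
By inner regularity we may take $B$ compact and non-empty. Then
$\delta:=\frac12{\rm dist}(B,D)>0$. Choose smooth $f_n:\R^d\to[0,1]$, equal
to $1$ on $B$ and to $0$ outside the $\delta/n$-neighborhood of $B$. If
$z\in D$, then $f_n$ vanishes within distance $\delta$ of $z$, so
\[
0\le Af_n(z)=\int_{\{|y|\ge\delta\}}f_n(z+y)\,N(z,dy)
\le\frac{N_*}{1\wedge\delta^2}.
\]
Moreover, $Af_n(z)\to N(z,B-z)$, and this limit is $0$ by \eqref{DS}.
Optional stopping in \eqref{mart} and bounded convergence give
\[
P_x(X_{t\wedge\tau_D}\in B)\le\E_xf_n(X_{t\wedge\tau_D})
=\E_x\int_0^{t\wedge\tau_D}Af_n(X_s)\,ds\longrightarrow0.\qedhere
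\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\label{proof}

Put
\[
w:=\bar u_{D_S}-u,\qquad Q_t:=e^{-\al t}P^D_t.
\]
The function $w$ is bounded, and $w\ge0$ in $D$. In case 1) the set
$\{x\in D:w(x)>0\}$ is open and non-empty, and in case 2) it has positive
$m$-measure. Hence in both cases
\begin{equation}
\label{pos}
\int_Dw\,d\nu>0.
\end{equation}

\medskip\noindent
{\em Step 1: $Q_tw\le w$.} Let $x\in D$ and $t\ge0$. By Lemma \ref{exit}
with $B=\{w<0\}$, we have $w(X_{t\wedge\tau_D})\ge0$, $P_x$-a.s. Therefore
\begin{equation}
\label{super}
w(x)\ge\E_x\big[e_c(t\wedge\tau_D)\,w(X_{t\wedge\tau_D})\big]
\ge\E_x\big[e_c(t)\,w(X_t),\,t<\tau_D\big]\ge Q_tw(x).
\end{equation}
Here the first inequality follows from \eqref{sub}, because
$\bar u_{D_S}\ge0$ and $e_c\le1$. The last one holds because $c\le\al$.

\medskip\noindent
{\em Step 2: telescoping.} Fix $T>0$. By Step 1 the function $f:=w-Q_Tw$
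belongs to $B_b^+(D)$. Since $Q_tf=Q_tw-Q_{t+T}w$ and $0\le Q_tw\le w$, for
every $L>0$ we have
\[
\int_0^LQ_tf\,dt=\int_0^TQ_tw\,dt-\int_L^{L+T}Q_tw\,dt\le Tw.
\]
Letting $L\to+\infty$ gives $R^D_\al f\le Tw$. Thus, by \eqref{M},
\begin{equation}
\label{aT}
w\ge a_T\,\psi\quad\text{in }D,\qquad\text{where}\quad
a_T:=\frac1T\int_D(w-Q_Tw)\,d\nu.
\end{equation}
In particular $a_T$ is finite.

\medskip\noindent
{\em Step 3: the choice of $T$.} By ET), for each $x\in D$,
\[
0\le Q_nw(x)\le\|w\|_\infty P_x(\tau_D>n)\longrightarrow0,
\quad n\to+\infty.
\]
Fatou's lemma and \eqref{pos} yield
$\liminf_{n\to+\infty}na_n\ge\int_Dw\,d\nu>0$. So $a_n>0$ for some $n$, and
\eqref{aT} with $T=n$ is the assertion of the theorem.\qed

\section{Irreducibility of the resolvent and the Hopf lemma}
\label{sec4}

Let $\mu$ be a non-trivial $\sigma$-finite Borel measure on $D$. The
resolvent is called $\mu$-irreducible if
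\begin{itemize}
\item[IR$_\mu$)] $R^D_1\mathbf 1_B(x)>0$ for all $x\in D$ and all Borel
$B\subset D$ with $\mu(B)>0$.
\end{itemize}
The index $1$ may be replaced by any $\beta\ge0$. Indeed,
$R^D_\beta\mathbf 1_B(x)>0$ exactly when $P^D_t\mathbf 1_B(x)>0$ for a set
of times $t$ of positive Lebesgue measure.

In \cite[Corollary 4.5]{KK} a Hopf lemma is derived from IR$_\mu$), ET) and
the additional condition $\mu R^D_1\ll\mu$, using the existence theorem for
small functions \cite[Theorem 2.1]{Num}. We need only IR$_\mu$), and we
replace that theorem by the familiar $\varepsilon$--$\delta$ form of
absolute continuity.

\begin{theorem}
\label{irr}
Assume IR$_\mu$). There is a Borel function $\psi_D:D\to(0,+\infty)$ with
the following property: if $u\in\mathcal U_c^+$ and
$\mu(u<\bar u_{D_S})>0$, then $\bar u_{D_S}-u\ge a\psi_D$ in $D$ for some
$a>0$.
\end{theorem}

\begin{proof}
Passing to an equivalent measure, we may assume that $\mu(D)=1$. Let
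$K:=R^D_{\bar c_D+1}$ and $K(x,B):=K\mathbf 1_B(x)$. Each measure
$K(x,\cdot)$ is finite, and $\mu\ll K(x,\cdot)$ by IR$_\mu$). Define
\[
\psi_D(x):=\inf\big\{K(x,B):\ B\subset D\text{ Borel},\ \mu(B)>1/2\big\}.
\]
Fix a countable algebra that generates the Borel sets of $D$. Every Borel
set can be approximated by its members in the finite measure
$\mu+K(x,\cdot)$. The infimum may therefore be restricted to this algebra,
and so $\psi_D$ is Borel.

Suppose that $\psi_D(x)=0$. Choose $B_n$ with $\mu(B_n)>1/2$ and
$K(x,B_n)<2^{-n}$. Then $B:=\limsup_nB_n$ satisfies $\mu(B)\ge1/2$ and
$K(x,B)=0$, which is impossible. Thus $\psi_D$ is strictly positive.

Now let $w:=\bar u_{D_S}-u$. Inequality \eqref{super} used neither ET) nor
\eqref{M}. Taking $\al=\bar c_D$ in it and integrating against $e^{-t}dt$,
we get $w\ge Kw$. Since $\mu(w>0)>0$, it follows that $w>0$ everywhere in
$D$. Hence $\mu(w\ge a)>1/2$ for some $a>0$, and
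\[
w\ge Kw\ge aK\mathbf 1_{\{w\ge a\}}\ge a\psi_D\quad\text{in }D.\qedhere
\]
\end{proof}

\begin{corollary}
\label{anyalpha}
Let $M(\al,\psi,\nu)$ hold for some $\al\ge0$, with $\psi$ strictly positive
and $\nu$ non-trivial. There is a strictly positive Borel function $\psi_D$
on $D$ such that every $u\in\mathcal U^+_c$ as in 1) or 2) of Theorem
\ref{main} satisfies $\bar u_{D_S}-u\ge a\psi_D$ in $D$ for some $a>0$.
\end{corollary}

\begin{proof}
Condition \eqref{M} implies IR$_\nu$), and each of 1), 2) implies
\eqref{pos}. Apply Theorem \ref{irr} with $\mu=\nu$.
\end{proof}

\appendix

\section{Comments on the hypotheses}
\label{app}

\subsection{The exit time need not be finite}

Hypothesis ET) entered the proof of Theorem \ref{main} only in Step 3. For
$\al>0$ it is not needed there, as $Q_nw\le e^{-\al n}\|w\|_\infty$. A
truncation removes it in all cases. It plays the role of the convex function
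in \cite[Section 3.3]{KK}.

\begin{proposition}
Theorem \ref{main} holds without the assumption ET).
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{proof}. In both cases 1) and 2) the
function $w$ is not $\nu$-a.e.\ constant. Choose $k>0$ with $\nu(w<k)>0$ and
$\nu(w>k)>0$, and let $v:=w\wedge k$ in $D$. By Step 1,
$Q_tv\le(Q_tw)\wedge k\le v$. Step 2 therefore applies to $v$ and gives
\[
w\ge v\ge\frac{\psi}{T}\int_D(v-Q_Tv)\,d\nu,\quad T>0.
\]
It remains to see that the integral is positive for some $T$. On $\{w>k\}$
we have $v-Q_Tv=k-Q_Tv\ge Q_T(k-v)$. By Tonelli's theorem and \eqref{M},
\begin{align*}
\int_0^\infty\!\!\int_D(v-Q_Tv)\,d\nu\,dT
&\ge\int_{\{w>k\}}R^D_\al(k-v)\,d\nu\\
&\ge\int_{\{w>k\}}\psi\,d\nu\cdot\int_D(k-v)\,d\nu>0.\qedhere
\end{align*}
\end{proof}

\subsection{Measurability}
\label{meas}

Following \cite{KK}, we have treated $\tau_D$ as a stopping time and
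$(t,x)\mapsto P^D_tf(x)$ as a Borel function. One may instead work with the
usual augmentation of the filtration, for which the right-continuous
processes \eqref{mart} remain martingales, and with universally measurable
functions. Condition \eqref{M} extends to bounded universally measurable
$f\ge0$: apply it to a Borel function $f'$ with $0\le f'\le f$ and $f'=f$,
$\nu$-a.e. All the proofs are then unchanged, except that the function
$\psi_D$ of Section \ref{sec4} is universally measurable.

\end{document}
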